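# A two-point proof of the uniform Hölder estimate for polarized Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kołodziej, Song and Sturm proved a uniform Hölder estimate for the potentials of polarized Kähler manifolds with Ricci curvature bounded below and bounded diameter. We give a short proof whose only inputs are the partial $C^0$ estimate and Hörmander's $L^2$ estimate. Instead of estimating gradients of Bergman potentials, we follow two points of the dual line bundle as the degree doubles. This gives the estimate directly for the ambient projective distance, with an explicit exponent in terms of the partial $C^0$ constant.

## 1. The theorem

Let $\mathcal F(n,D)$ be the class of quadruples $(X,\omega,L,h)$, where $(X,\omega)$ is a compact Kähler manifold of dimension $n$, $(L,h)$ is a Hermitian holomorphic line bundle, and
$$-i\partial\bar\partial\log h=\omega,\qquad \operatorname{Ric}(\omega)\ge-\omega,\qquad \operatorname{diam}(X,\omega)\le D .$$
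Put $dV=\omega^n/n!$ and give $H_m=H^0(X,mL)$ the norm
$$\|\sigma\|^2=m^n\int_X|\sigma|^2_{h^m}\,dV .$$
An orthonormal basis $(s_j)$ of $H_m$ defines the Bergman function $\rho_m=\sum_j|s_j|^2_{h^m}$. If $\rho_m>0$, it also defines the Kodaira map $T_m:X\to\mathbb P^{N_m}$.

On any projective space, let $\Theta=i\partial\bar\partial\log|Z|^2$, and normalize the Fubini–Study distance as
$$\delta([Z],[W])=\arccos\frac{|\langle Z,W\rangle|}{|Z|\,|W|}.$$

**Theorem 1** ([GKSS, Theorem 1]). *There are $k_0\in\mathbb N$ and $C,\alpha>0$, depending only on $n$ and $D$, with the following property. Let $(X,\omega,L,h)\in\mathcal F(n,D)$ and let $k$ be a positive multiple of $k_0$. Then $T_k$ is an embedding, and the potential $\varphi$ defined by*
$$\omega=\tfrac1kT_k^*\Theta+i\partial\bar\partial\varphi,\qquad \sup_X\varphi=0,$$
*satisfies*
$$|\varphi(x)-\varphi(y)|\le C\,\delta(T_kx,T_ky)^\alpha\qquad\text{for all }x,y\in X .$$

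The distance here is the extrinsic one. It is at most the Fubini–Study path distance inside $T_k(X)$, so the estimate holds for that distance too.

### Previous proofs

The proof in [GKSS] starts from the partial $C^0$ estimate of Tian [T], Donaldson–Sun [DS] and Liu–Székelyhidi [LS], in the form given by K. Zhang [Z]. It then has five stages:

1. C. Li's effective finite generation theorem [Li], deduced from the Skoda–Siu division theorem.
2. A second, non-effective, finite generation theorem, proved by contradiction using the algebraic structure of Gromov–Hausdorff limits.
3. Gradient bounds for sections of $mL$, first for fixed $m$ and then with exponential growth in $m$.
4. A double induction improving exponential growth to polynomial growth.
5. Integration of the resulting gradient bound for Bergman potentials along paths in $X$.

The last stage gives an estimate for the path distance. For the application to singular varieties, [GKSS, §5] adds an argument using Łojasiewicz's theorem, resolution of singularities and deformation of semianalytic arcs.

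Lee–Tosatti–Zhang [LTZ, §3] adapt this proof to a fixed singular canonical model. There, stage 2 reduces to the equivalence of norms on a finite-dimensional space, and the other stages remain. Guo–Song–Sturm [GSS] go on to deduce Hölder estimates for distance functions from those for potentials. I know of no proof of Theorem 1 by another route.

### What is new

We start from the same partial $C^0$ estimate. Stages 2–5 are replaced by one inequality, $d_{2m}\le Cd_m$, for the distance between the images of two points of $L^*$. Its starting value $d_k$ is controlled by the ambient distance by definition. Thus no base case has to be proved, which was the purpose of the compactness argument and the exponential bound. No paths are used, so the Łojasiewicz argument is also unnecessary.

Of stage 1 we need only division by sections without common zeros. We prove this from Hörmander's estimate by a geometric series, so no division or finite generation theorem is quoted.

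The idea of relating comparable degrees by a bounded number of divisions comes from [GKSS], building on [Li]. The weight and the smooth solution used in Lemma 2 are classical in division problems; see Skoda [Sk]. The final doubling argument is modelled on the proof that Green functions in complex dynamics are Hölder continuous; see [Si].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 derives the two applications given in [GKSS].

## 2. The two inputs

**Partial $C^0$ estimate** ([Z, Theorem 1.5]). *There are $r\in\mathbb N$ and $A\ge1$, depending only on $n$ and $D$, such that on every member of $\mathcal F(n,D)$,*
$$A^{-1}\le\rho_m\le A\qquad\text{for all positive multiples } m \text{ of } r. \tag{1}$$

Zhang states this for $n\ge2$, assuming $\operatorname{Ric}(\omega)>-\omega$ and a bound on the Sobolev constant. That bound follows from Croke's theorem [Cr], since the volume is $(2\pi)^nL^n/n!\ge(2\pi)^n/n!$. Passing to $(2L,2\omega)$ makes the Ricci inequality strict. For $n=1$, apply the result to $X\times X$, whose Bergman function at $(x,x)$ is $\rho_m(x)^2$.

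**Hörmander's estimate** ([H], [De, Théorème 4.1]). *Let $(F,g)$ be a holomorphic line bundle with a smooth Hermitian metric on a compact Kähler manifold $(X,\omega)$. Suppose that*
$$\gamma:=-i\partial\bar\partial\log g+\operatorname{Ric}(\omega)>0 .$$
*Let $P$ be the orthogonal projection of $L^2(F,g,dV)$ onto $H^0(X,F)$. Then every smooth section $v$ of $F$ satisfies*
$$\int_X|v-Pv|_g^2\,dV\le\int_X|\bar\partial v|^2_{\gamma,g}\,dV. \tag{2}$$

This is the usual estimate for $(n,1)$-forms with values in $F\otimes K_X^{-1}$.

## 3. Proof of Theorem 1

Put $q=4n+2$ and $k_0=qr$. Pointwise norms of sections are taken with the appropriate power of $h$. Tensor products of the spaces $H_m$ carry the Hilbert tensor norm, so that $\|\sum u_j\otimes s_j\|^2=\sum\|u_j\|^2$ when $(s_j)$ is orthonormal.

### 3.1. Multiplication and division

**Lemma 2.** *Let $b$ be a positive multiple of $r$, and let $M:H_a\otimes H_b\to H_{a+b}$ be multiplication.*

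*(i) If $a\ge b$, then $\|M\|^2\le2^nA$.*

*(ii) If $a\ge qb$, then $M$ has a linear right inverse $R$ with $\|R\|^2\le4A^{8n+1}$.*

*Proof.* Let $(s_j)$ be an orthonormal basis of $H_b$, and write $\rho=\rho_b$. For smooth sections $u_j$ of $aL$, Cauchy–Schwarz gives
$$\Big|\sum u_js_j\Big|^2\le\rho\sum|u_j|^2. \tag{3}$$
Integrating, and using $\rho\le A$ and $a+b\le 2a$, proves (i).

For (ii), let $f=(f_j)$ represent $(s_j)$ in a local holomorphic frame. Put
$$\vartheta=i\partial\bar\partial\log|f|^2=b\omega+i\partial\bar\partial\log\rho\ \ge0 .$$
Give $aL$ the metric $g=h^a\rho^{-4n}$. The form $\gamma$ in Hörmander's estimate is then
$$\gamma=(a-4nb)\omega+4n\vartheta+\operatorname{Ric}(\omega)\ \ge\ \omega+4n\vartheta .$$
In particular $\gamma>0$ and $\operatorname{tr}_\gamma\vartheta\le\frac14$.

The expressions $t_j=\bar f_j/|f|^2$ define global smooth sections of $-bL$, and
$$\sum t_js_j=1,\qquad \sum|t_j|^2=\frac1\rho,\qquad \sum|\bar\partial t_j|_\gamma^2=\frac{\operatorname{tr}_\gamma\vartheta}{\rho}\le\frac1{4\rho}. \tag{4}$$
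To check the last identity at a point $x$, change the basis unitarily and choose the frame so that $f_1\equiv1$ and $f_j(x)=0$ for $j\ge2$. Then, at $x$, we have $\bar\partial t_j=\overline{\partial f_j}$ and $\vartheta=i\sum\partial f_j\wedge\overline{\partial f_j}$.

For $\sigma\in H_{a+b}$, set
$$\|\sigma\|_*^2=\int_X|\sigma|^2\rho^{-4n-1}dV,\qquad u_j=P(\sigma t_j),\qquad S\sigma=\sum u_j\otimes s_j .$$
The error $E\sigma:=\sigma-MS\sigma$ equals $\sum(\sigma t_j-u_j)s_j$. Applying (3), (2) and (4) in turn gives
$$\|E\sigma\|_*^2\le\sum_j\int_X|\sigma t_j-u_j|^2\rho^{-4n}dV\le\sum_j\int_X|\sigma|^2\,|\bar\partial t_j|^2_\gamma\,\rho^{-4n}dV\le\tfrac14\|\sigma\|_*^2 .$$
So $MS=I-E$ is invertible, and its inverse $\sum_{l\ge0}E^l$ has norm at most $2$ for $\|\cdot\|_*$. Hence $R=S(I-E)^{-1}$ is a right inverse of $M$.

Since $P$ is an orthogonal projection, (4) also gives $\sum\int|u_j|^2\rho^{-4n}dV\le\|\sigma\|_*^2$. By (1), it follows that $\|S\sigma\|^2\le a^nA^{4n}\|\sigma\|_*^2$. Therefore
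$$\|R\sigma\|^2\le4a^nA^{4n}\|\sigma\|_*^2\le4A^{8n+1}\|\sigma\|^2. \qquad\blacksquare$$

### 3.2. Doubling the degree

Put $B=(2^{n+2}A^{8n+2})^{q/2}$.

**Lemma 3.** *Let $m$ be a positive multiple of $k_0$, and let $(s_i)$ be an orthonormal basis of $H_m$. Every $\sigma\in H_{2m}$ can be written as*
$$\sigma=\sum_{i,j}c_{ij}s_is_j,\qquad c_{ij}\in\mathbb C,\qquad\sum|c_{ij}|^2\le B^2\|\sigma\|^2 .$$

*Proof.* Let $b=m/q$. Consider the maps
$$H_{2m}\longrightarrow H_m\otimes H_b^{\otimes q}\longrightarrow H_m\otimes H_m .$$
The first applies Lemma 2(ii) $q$ times to the first factor, with $a=2m-b,\,2m-2b,\dots,m$. The second multiplies the $q$ factors $H_b$ together, using Lemma 2(i) $q-1$ times.

Tensoring an operator with an identity preserves its norm, so the composite has norm at most $B$. No step changes the section obtained by multiplying out the tensor. Take the $c_{ij}$ to be the coefficients of the image of $\sigma$ in the basis $s_i\otimes s_j$. $\blacksquare$

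Fix a positive multiple $k$ of $k_0$. By Lemma 3, every section of $2^jkL$ is a polynomial in sections of $kL$. Thus $T_{2^jk}$ factors through $T_k$. Since $L$ is ample, $T_{2^jk}$ is an embedding for large $j$, and hence so is $T_k$.

### 3.3. Following two points

Regard a section of $mL$ as a function on the total space of $L^*$, homogeneous of degree $m$ on each fibre. An orthonormal basis $(s_i)$ of $H_m$ gives a map $\Phi_m=(s_i):L^*\to\mathbb C^{N_m+1}$ lifting $T_m$, and
$$|\Phi_m(\xi)|^2=\rho_m(x)\,|\xi|^{2m}\qquad(\xi\in L_x^*). \tag{5}$$
For $\xi,\eta\in L^*$ with $|\xi|,|\eta|\le1$, put
$$d_m=|\Phi_m(\xi)-\Phi_m(\eta)|=\sup_{\sigma\in H_m,\ \|\sigma\|\le1}|\sigma(\xi)-\sigma(\eta)| .$$

Let $m$ be a multiple of $k_0$, and write $\sigma\in H_{2m}$ as in Lemma 3. Then
$$\sigma(\xi)-\sigma(\eta)=\sum c_{ij}\big(s_i(\xi)-s_i(\eta)\big)s_j(\xi)+\sum c_{ij}\,s_i(\eta)\big(s_j(\xi)-s_j(\eta)\big).$$
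By Cauchy–Schwarz, (1) and (5), each sum has modulus at most $B\sqrt A\,d_m\|\sigma\|$. Hence
$$d_{2m}\le2^\kappa d_m,\qquad\text{where }\kappa=\log_2\big(2B\sqrt A\big). \tag{6}$$

Since $T_k^*\Theta=k\omega+i\partial\bar\partial\log\rho_k$, we have
$$\varphi=-\tfrac1k\log\rho_k+\text{const}.$$
Let $x,y\in X$, and write $\delta=\delta(T_kx,T_ky)$. We may assume that $t:=\varphi(x)-\varphi(y)>0$. Choose
$$\xi\in L_x^*,\quad|\xi|=1,\qquad\qquad\eta\in L_y^*,\quad|\eta|^2=e^{-t}.$$

*The two points are close in degree $k$.* We have $\rho_k(y)e^{-kt}=\rho_k(x)$. By (5), the vectors $\Phi_k(\xi)$ and $\Phi_k(\eta)$ therefore have the same length, which is at most $\sqrt A$. Multiply $\eta$ by a unit complex number so that their Hermitian product is real and nonnegative. The angle between them is then $\delta$, so
$$d_k\le\sqrt A\,\delta. \tag{7}$$

*They are far apart in degree about $1/t$.* Put $\ell=2\log(2A)$. By (1), $kt\le2\log A<\ell$. So there is an $m=2^jk$ with $\ell\le mt<2\ell$. For this $m$, (1) and (5) give
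$$d_m\ge|\Phi_m(\xi)|-|\Phi_m(\eta)|\ge\frac1{\sqrt A}-\sqrt A\,e^{-\ell/2}=\frac1{2\sqrt A}. \tag{8}$$

Combining (6), (7) and (8), we get
$$\frac1{2\sqrt A}\le d_m\le\Big(\frac mk\Big)^\kappa d_k\le\Big(\frac{2\ell}{kt}\Big)^\kappa\sqrt A\,\delta .$$
Solving for $t$ gives
$$\boxed{\ |\varphi(x)-\varphi(y)|\le\frac{4\log(2A)}{k}\,\big(2A\,\delta(T_kx,T_ky)\big)^{1/\kappa}.\ }$$
This proves Theorem 1 with $\alpha=1/\kappa$. $\blacksquare$

## 4. The applications to smoothable varieties

Nothing in this section is needed for Theorem 1. We derive Theorems 2 and 3 of [GKSS] from a single statement. The approximation scheme is that of [GKSS, §6] and [GGZ]. Because our estimate is ambient, the passage to the singular fibre needs only the Arzelà–Ascoli theorem.

Let $\mathcal X\subset\mathbb P^N\times\mathbb D$ be a flat family over the disc with $K_{\mathcal X/\mathbb D}$ $\mathbb Q$-Cartier. Assume that $X_t$ is smooth for $t\neq0$ and that $X_0$ is an $n$-dimensional klt variety. Put $\theta_t=\Theta|_{X_t}$ and $V=\int_{X_t}\theta_t^n$.

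A smooth metric on $K_{\mathcal X/\mathbb D}$ defines adapted measures $\Omega_t$ on the fibres, and every adapted measure on $X_0$ arises in this way. For small $t$ we have $\operatorname{Ric}(\Omega_t)\ge-C\theta_t$.

**Theorem 4.** *Let $\varepsilon\ge0$, $a>0$ and $p>1$. Let $\psi\in\mathrm{PSH}(X_0,a\theta_0)$ satisfy $\int e^{-\psi}\Omega_0=V$ and $\int e^{-p\psi}\Omega_0\le K$. Then every bounded $\theta_0$-psh solution of*
$$(\theta_0+i\partial\bar\partial u)^n=e^{\varepsilon u-\psi}\,\Omega_0 \tag{9}$$
*is Hölder continuous for the distance of $\mathbb P^N$. The exponent and constant depend only on the family, the measures $\Omega_t$, and $\varepsilon,a,p,K$.*

The case $\varepsilon=0$, $\psi=-F$ is [GKSS, Theorem 3]. Besides classical tools, the proof uses four published facts.

* **(a)** Equation (9) has a bounded solution. It is unique if $\varepsilon>0$, and unique up to a constant if $\varepsilon=0$ [EGZ].
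* **(b)** There are smooth $a\Theta$-psh functions $\psi_j$ on $\mathbb P^N$ that decrease to $\psi$ on $X_0$ [CGZ, Corollary C].
* **(c)** For some $p_0>1$, the densities $\Omega_t/\theta_t^n$ are bounded in $L^{p_0}(\theta_t^n)$, uniformly for small $t$ [GGZ, Lemma 3.5]; see also [DGG].
* **(d)** Let $t\ne0$ be small, and let $w$ be smooth and $\theta_t$-psh with $(\theta_t+i\partial\bar\partial w)^n=f\theta_t^n$. For $s>1$, the oscillation of $w$ is bounded in terms of $s$ and $\|f\|_{L^s(\theta_t^n)}$, independently of $t$ [DGG, Theorems A and B].

Call a collection of measures on the fibres *tame* if their densities are uniformly bounded in $L^s(\theta_t^n)$ for some $s>1$. By Hölder's inequality, if the measures $\mu$ are tame and the functions $G\ge0$ are uniformly bounded in $L^{s'}(\mu)$ for some $s'>1$, then the measures $G\mu$ are tame.

*Proof of Theorem 4.* All constants below are independent of $j$.

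**Step 1: approximation.** As $t\to0$, the measures $\Omega_t$ converge weakly to $\Omega_0$ on $\mathbb P^N$. Indeed, the convergence is smooth near $X_0^{\rm reg}$. The measures $\theta_t^n$ have constant mass, so they do not concentrate near $X_0^{\rm sing}$, and by (c) neither do the $\Omega_t$.

By (b) and monotone convergence, we can therefore choose nonzero $t_j\to0$ such that
$$\mu_j:=e^{-\psi_j}\Omega_{t_j}\to e^{-\psi}\Omega_0\ \text{ weakly},\qquad\int e^{-p\psi_j}\Omega_{t_j}\le K+1 .$$
Add constants tending to $0$ to the $\psi_j$ so that each $\mu_j$ has mass $V$. The $\mu_j$ are tame.

Write $Y_j=X_{t_j}$ and $\theta=\theta_{t_j}$. The theorems of Aubin and Yau give Kähler forms $\omega_j=\theta+i\partial\bar\partial u_j$ on $Y_j$ with $\omega_j^n=e^{\varepsilon u_j}\mu_j$. We claim that $|u_j|\le C$.

If $\varepsilon=0$, normalize $\sup u_j=0$ and use (d). If $\varepsilon>0$, let $u_j^0$ be the normalized solution for $\varepsilon=0$. The equations give $u_j\le0$ at a maximum of $u_j-u_j^0$, and $u_j\ge0$ at a minimum. Hence $|u_j-u_j^0|\le\sup|u_j^0|\le C$.

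**Step 2: Ricci and diameter bounds.** The equation gives $\operatorname{Ric}(\omega_j)\ge-\varepsilon\omega_j-C\theta$. Put $\tau=\operatorname{tr}_{\omega_j}\theta$ and $\Delta=\operatorname{tr}_{\omega_j}i\partial\bar\partial$. The Chern–Lu inequality for $Y_j\subset\mathbb P^N$ gives $\Delta\log\tau\ge-\varepsilon-C_1\tau$. Since $\Delta u_j=n-\tau$, we get
$$\Delta\big(\log\tau-(C_1+1)u_j\big)\ge\tau-C .$$
The maximum principle and the bound on $u_j$ give $\tau\le C$. Thus $\operatorname{Ric}(\omega_j)\ge-\Lambda\omega_j$ for a fixed integer $\Lambda\ge1$.

For the diameter we use the argument of Fu–Guo–Song [FGS]. Let $U$ be the closed $\omega_j$-ball of radius $1$ about a point $x$, and let $v=\int_U\omega_j^n$. Choose a smooth $\chi:Y_j\to[0,1]$ with $\chi=1$ on $U$ and $\int\chi\,\omega_j^n\le2v$. Put $G=c(1+v^{-1/2}\chi)$, with $c$ chosen so that $\int G\,\omega_j^n=V$. Then
$$\frac{V}{V+2\sqrt V}\le c\le1,\qquad\int G^2\omega_j^n\le2V+4,$$
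so the measures $G\omega_j^n$ are tame.

By Yau's theorem and (d), there is a smooth $\omega_j$-psh function $w$ with $(\omega_j+i\partial\bar\partial w)^n=G\omega_j^n$ and $\operatorname{osc}w<C_2$. The function $w-C_2\,d_{\omega_j}(x,\cdot)^2$ attains its maximum at a point of $U$. At that point, the arithmetic–geometric mean inequality and Laplacian comparison (in the barrier sense) give
$$n(cv^{-1/2})^{1/n}\le n+\Delta w\le C .$$
So every unit ball has volume at least $C^{-1}$. Since the total volume is fixed, $\operatorname{diam}(Y_j,\omega_j)\le C$.

**Step 3: a uniform Hölder bound in $\mathbb P^N$.** By Step 2, for a fixed $D$,
$$\big(Y_j,\ \Lambda\omega_j,\ \mathcal O(\Lambda),\ (h_{\rm FS}e^{-u_j})^\Lambda\big)\in\mathcal F(n,D).$$
Choose a multiple $k$ of $k_0$ so large that, for $\nu=k\Lambda$, every section of $\mathcal O_{X_0}(\nu)$ is the restriction of a polynomial and the higher cohomology of $\mathcal O_{X_0}(\nu)$ vanishes. By flatness, $h^0(X_t,\mathcal O(\nu))$ is then constant for small $t$.

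Fix a space $W$ of homogeneous polynomials of degree $\nu$ that restricts isomorphically onto $H^0(X_0,\mathcal O(\nu))$, and fix a norm on $W$. Every point of $X_0$ is a limit of points of $Y_j$, and the unit sphere of $W$ is compact. Hence, for large $j$,
$$\sup_{Y_j}|P|_{\rm FS}\ge C^{-1}\|P\|\qquad(P\in W). \tag{10}$$
By counting dimensions, $W$ restricts isomorphically onto $H^0(Y_j,\mathcal O(\nu))$.

An orthonormal basis defining $T_k$ on $Y_j$ is therefore the restriction of a tuple $Q$ of elements of $W$. For $[Z]\in Y_j$ with $|Z|=1$,
$$|Q(Z)|^2=\rho_k\,e^{\nu u_j}\in[C^{-1},C]. \tag{11}$$
By (10), the coefficients of $Q$ are uniformly bounded, so $Q$ is uniformly Lipschitz on the unit sphere of $\mathbb C^{N+1}$. With the lower bound in (11), this shows that $T_k$ and $\log|Q|^2$ are uniformly Lipschitz on $Y_j$ for the distance of $\mathbb P^N$. Also by (11),
$$u_j=\nu^{-1}\log|Q|^2+\Lambda^{-1}\varphi+\text{const},$$
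where $\varphi$ is the potential in Theorem 1. That theorem now gives $|u_j(x)-u_j(y)|\le C\delta(x,y)^\alpha$ for $x,y\in Y_j$.

**Step 4: the limit.** Extend $u_j$ to $\mathbb P^N$, with the same Hölder bound, by
$$z\mapsto\inf_{y\in Y_j}\big(u_j(y)+C\delta(z,y)^\alpha\big).$$
A subsequence converges uniformly to a function $u_\infty$ satisfying that bound.

Near a regular point of $X_0$, the $Y_j$ are graphs converging smoothly to $X_0$. The Bedford–Taylor Monge–Ampère operator is continuous under uniform limits, so $u_\infty$ is $\theta_0$-psh and solves (9) on $X_0^{\rm reg}$. Since $u_\infty$ is continuous and $X_0$ is normal, it is $\theta_0$-psh on all of $X_0$. Neither side of (9) charges the singular set. By (a), $u-u_\infty$ is constant on $X_0$. $\blacksquare$

**Corollary 5** ([GKSS, Theorem 2]). *Let $\omega_{\rm KE}$ be a Kähler–Einstein current on $X_0$ with bounded local potentials, ample class, and Einstein constant $\lambda\in\{-1,0,1\}$. If $\lambda=0$, assume that $[\omega_{\rm KE}]$ is proportional to $[\theta_0]$. Then the local potentials of $\omega_{\rm KE}$ are Hölder continuous for the distance of $\mathbb P^N$.*

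The assumption for $\lambda=0$ says that the family smooths the *polarized* variety. This is implicit in the proof in [GKSS], which approximates $(X_0,\omega_{\rm KE})$ by polarized manifolds.

*Proof.* If $\lambda\ne0$, shrink the disc and re-embed the family by a multiple of $-\lambda K_{\mathcal X/\mathbb D}$. The ambient distances of two projective embeddings of $X_0$ are Lipschitz equivalent, because each embedding extends locally to a holomorphic map on the ambient space of the other.

In all cases we may therefore write $\beta\,\omega_{\rm KE}=\theta_0+i\partial\bar\partial u$, with $\beta>0$ and $u$ bounded. The Einstein equation becomes
$$(\theta_0+i\partial\bar\partial u)^n=e^{-\lambda u/\beta}\,\Omega_0$$
for an adapted measure $\Omega_0$.

If $\lambda\le0$, normalize $u$ so that $\Omega_0$ has mass $V$, and apply Theorem 4 with $\varepsilon=-\lambda/\beta$ and $\psi=0$. If $\lambda=1$, apply it with $\varepsilon=0$ and $\psi=u/\beta$. $\blacksquare$
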